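\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremnn}{Theorem}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\al}{\alpha}
\newcommand{\lam}{\lambda}
\newcommand{\ta}{\widetilde{\alpha}}
\newcommand{\ee}{\mathbf{e}}

\begin{document}

\title[Minimal exponents and general linear sections]{Minimal exponents and general linear sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the minimal exponents of the general linear sections
through a singular point of a hypersurface form a concave function of
the dimension of the section. This determines all homogeneous linear
inequalities among these numbers and sharpens the restriction theorem
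of Dirks and Musta\c{t}\u{a}. The singularity need not be isolated, and
the result extends to local complete intersections.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a nonzero regular function on a smooth complex variety $X$
of dimension $n$, and let $x$ be a point of multiplicity $m\ge 2$ on
the divisor $D=f^{-1}(0)$. The minimal exponent $\ta_x(f)$ is the
negative of the largest root of $b_{f,x}(s)/(s+1)$, where $b_{f,x}$ is
the local Bernstein-Sato polynomial, see \cite{Sa1}. The purpose of
this note is to find out how this number changes when $X$ is cut by
general linear subspaces through $x$. For the Milnor number of an
isolated singularity, the corresponding question is answered by
Teissier's theorem that the sequence $\mu^{(k)}$ is log-convex
\cite{Te}.

The minimal exponent is an invariant of the Hodge filtration on the
vanishing cycles of $f$. By \cite{Bu} and \cite{BS}, the smallest
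piece of the Hodge filtration on the nearby cycles is given by the
multiplier ideals of $D$, whose first jump is the log canonical
threshold $\min\{\ta_x(f),1\}$. When $\ta_x(f)>1$, which means that
$D$ has a rational singularity \cite{Sa1}, the multiplier ideals no
longer see the singularity. The first nonzero piece of the Hodge
filtration on the vanishing cycles then lies higher, and $\ta_x(f)$
records its position (\cite{Sa3}, \cite{MP}). A minimal exponent
$\ta_x(Z)$ is also defined for a local complete intersection
$Z\subset X$, see \cite{CDMO}.

Shrink $X$ and fix algebraic coordinates $z=(z_1,\ldots,z_n)$ centered
at $x$. For a linear subspace $L\subset\CC^n$ put $X_L=z^{-1}(L)$.

\begin{theoremnn}
For $1\le k\le n$, let $\al_k$ be the minimal exponent at $x$ of
$f|_{X_L}$, where $L$ is general of dimension $k$, and put $\al_0=0$.
Then
\begin{align}\label{t1}
2\al_k\ge \al_{k-1}+\al_{k+1}\qquad (0<k<n).
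\end{align}
In particular,
\begin{align}\label{t2}
\al_k\ge \frac{k}{n}\,\al_n\qquad (0<k<n),
\end{align}
and equality holds in (\ref{t2}) if and only if $\ta_x(f)=n/m$.

More generally, let $Z\subset X$ be a local complete intersection of
codimension $r$ whose ideal lies in $\fm_x^2$. For $k\ge r$, let
$\al_k$ be the minimal exponent at $x$ of $Z\cap X_L$ in $X_L$. Then
(\ref{t1}) holds for $r<k<n$ and (\ref{t2}) holds for $r\le k<n$.
\end{theoremnn}

Since $\al_1=1/m$ and the minimal exponent does not increase under
restriction, the differences $w_k=\al_k-\al_{k-1}$ of a hypersurface
satisfy
$$\frac1m=w_1\ge w_2\ge\ldots\ge w_n\ge 0 .$$
For $z_1^{d_1}+\ldots+z_n^{d_n}$ with $2\le d_1\le\ldots\le d_n$ one
has $w_k=1/d_k$. These examples approach every extremal ray of the
cone $w_1\ge\ldots\ge w_n\ge0$. Hence any homogeneous linear
inequality among the $\al_k$ that is valid for all $f$ follows from
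(\ref{t1}) and $\al_n\ge\al_{n-1}$.

Dirks and Musta\c{t}\u{a} proved that $\al_{n-1}\ge\al_n-1/m$
\cite[Theorem 1.5]{DM}, after work of Loeser on isolated singularities
\cite{Lo}. The Theorem replaces $1/m$ by $\al_n/n$, which is strictly
smaller unless $\al_n=n/m$. It also shows that $D\cap X_L$ has a
rational singularity at $x$ as soon as $\ta_x(f)>n/k$, and Fermat cones
of degree $k$ show that this bound is optimal. For example, if $n\ge 3$
and $\ta_x(f)>n/3$, then the general surface section of $D$ through
$x$ is Du Val. The inequality of \cite{DM} gives this when
$\ta_x(f)>(n-1)/2$. The Theorem concerns only the first jump of the
Hodge filtration. We prove nothing about the later jumps, and we do
not determine which concave sequences occur.

{\it Related work.} For log canonical thresholds the concavity is
known, see \cite{GZ} and compare \cite[\S 8]{BF}: on a log resolution,
the threshold of a general section is a minimum of affine functions of
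$k$. Above $1$, the discrepancies and multiplicities on a resolution
give in general only a lower bound for the minimal exponent. We use
oscillatory integrals instead, relying on the theorem of Davis,
L\H{o}rincz and Yang \cite{DLY} that $-\ta_x(f)$ is a pole of the
Archimedean zeta function. The idea that the minimal exponent should
control such integrals uniformly in parameters goes back to Arnold and
Varchenko, see \cite[Chapter 13]{AGV}. The use of high moments and of
dyadic interpolation is standard in harmonic analysis.

\section{Proof of the Theorem}

We give minimal exponent $0$ to the zero function. We use the
following properties of a regular function $h$ on a smooth variety
$Y$, at a point $P$ with $h(P)=0$.

\begin{enumerate}
\item[(a)] If $Y'\subset Y$ is a smooth subvariety through $P$, then
$\ta_P(h)\ge\ta_P(h|_{Y'})$ \cite[Theorem E(1)]{MP}.
\item[(b)] If $h\in\fm_P^2$, then $\ta_P(h)\le\frac12\dim Y$
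\cite[Theorem E(3)]{MP}.
\item[(c)] The minimal exponent of a sum of functions in separate
variables is the sum of their minimal exponents (\cite{Sa2},
\cite{MSS}).
\item[(d)] If $Y\to T$ is a smooth morphism, then for general $t\in T$
one has $\ta_P(h|_{Y_t})=\ta_P(h)$ at every zero $P$ of $h$ on the
fiber $Y_t$ \cite[Theorem 1.2(ii)]{CDMO}.
\end{enumerate}

Put $\ee(\zeta)=\exp(\zeta-\bar\zeta)$, a number of absolute value
one. Integrals are taken with respect to Lebesgue measure in local
analytic coordinates, and $\|\cdot\|_N$ is the $C^N$ norm. In all
estimates $\lam$ is a complex number with $|\lam|\ge1$. The letter $C$
denotes constants that do not depend on $\lam$ or on the scale $\rho$
introduced below.

We treat both parts of the Theorem at once. Let
$f_1,\ldots,f_r\in\fm_x^2$ define $Z$ near $x$, the hypersurface case
being $r=1$. Put $g=y_1f_1+\ldots+y_rf_r$ on $X\times\CC^r$, and let
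$S\subset\CC^r$ be the unit sphere. For any linear subspace
$L\subset\CC^n$ define
$$\al(L)=\min_{y\in S}\ \ta_{(x,y)}\big(g|_{X_L\times\CC^r}\big).$$
Then $\al(0)=0$. If $Z\cap X_L$ has codimension $r$ in $X_L$, then
$\al(L)=\ta_x(Z\cap X_L)$, by \cite[Theorem 1.1]{CDMO} and the
homogeneity of $g$ in $y$. Applying (d) to the projection to $\CC^r$,
and then (b), we get
\begin{align}\label{half}
\al(L)\le\tfrac12\dim L .
\end{align}

Let $L'$ and $L''$ be arbitrary subspaces, of dimensions $i$ and $j$.
Let $k$ be an integer with $i<k<j$, and write $k=(1-\tau)i+\tau j$. We
will show that
\begin{align}\label{main}
\al(L)\ge(1-\tau)\,\al(L')+\tau\,\al(L'')
\end{align}
for general $L$ of dimension $k$. Taking $(i,j)=(k-1,k+1)$ gives
(\ref{t1}), and $(i,j)=(0,n)$ gives (\ref{t2}). A concave sequence
that meets its chord at an interior point is linear. So for a
hypersurface, equality in (\ref{t2}) is equivalent to
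$\al_n=n\al_1=n/m$. Thus (\ref{main}) implies the Theorem.

The three subspaces are compared through one integral that depends on
none of them. For $\rho>0$ small and a test function $\chi$ on
$\CC^n\times\CC^r$, put
$$J(\lam,\rho,\chi)=\int \ee\big(\lam g(\rho z,y)\big)\,\chi(z,y)\,dz\,dy .$$
Call a pair $(d,a)$ of nonnegative numbers {\it admissible} if for
every $R>0$ there are a bounded neighborhood $\Omega$ of $S$ and
constants $\rho_0>0$, $N$, $C$ such that
\begin{align}\label{adm}
|J(\lam,\rho,\chi)|\le C\,\|\chi\|_N\ \rho^{-2d}\,|\lam|^{-2a}
\end{align}
for all $\rho\le\rho_0$ and all smooth $\chi$ with compact support in
$\{|z|\le R\}\times\Omega$. Inequality (\ref{main}) follows from the
next two lemmas on letting $a'\to\al(L')$ and $a''\to\al(L'')$.

\begin{lemma}\label{l1}
There is a dense Zariski open set of $k$-dimensional subspaces $L$
with the following property. If $(i,a')$ and $(j,a'')$ are admissible,
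then $\al(L)\ge(1-\tau)a'+\tau a''$.
\end{lemma}
\begin{proof}
Put $a=(1-\tau)a'+\tau a''$. We may assume $a>0$. Write
$z=(u,v)\in\CC^k\times\CC^{n-k}$. The subspaces $L_A=\{v=Au\}$, with
$A$ in the space $T$ of $(n-k)\times k$ matrices, form a dense open
subset of the Grassmannian. The subvariety
$Y\subset X\times T\times\CC^r$ given by $v=Au$ is smooth over $T$.
Let $h$ be the pull-back of $g$ to $Y$. In the analytic coordinates
$(u,A,y)$,
$$h(u,A,y)=g(u,Au,y),$$
and $h$ is not zero because $k\ge1$. By (d), it suffices to prove that
$\ta_P(h)\ge a$ at every point $P=(0,A_0,y_0)$ with $y_0\in S$. By
Lemma \ref{l4}(ii), it suffices in turn to prove
\begin{align}\label{goal}
\int\ee(\lam h)\,\varphi\ du\,dA\,dy=O(|\lam|^{-2a})
\end{align}
for every test function $\varphi$ supported close enough to $P$.

Choose a smooth function $\psi$ supported in $\{1/2\le|u|\le2\}$ such
that $\sum_{\rho\in2^{\ZZ}}\psi(u/\rho)=1$ for $u\ne0$. The integral
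in (\ref{goal}) is the sum over $\rho\in2^{\ZZ}$ of
$$I_\rho=\rho^{2k}\int\ee\big(\lam g(\rho u,\rho Au,y)\big)\,
\varphi(\rho u,A,y)\,\psi(u)\ du\,dA\,dy .$$
The map $(u,A,y)\mapsto(u,Au,y)$ is a submersion wherever $u\ne0$. The
functions $\varphi(\rho u,A,y)\psi(u)$, for $\rho\le1$, are supported
in a fixed compact subset of this locus and are bounded in every
$C^N$. Integrating them along the fibers gives smooth functions
$\chi_\rho(z,y)$, bounded in every $C^N$ uniformly in $\rho$, such
that
$$I_\rho=\rho^{2k}J(\lam,\rho,\chi_\rho).$$
The $\chi_\rho$ vanish for $|z|\ge R$, where $R$ depends only on
$A_0$. If the support of $\varphi$ is close enough to $P$, then only
small $\rho$ contribute, and (\ref{adm}) applies for both admissible
pairs. Hence
$$|I_\rho|\le C\min\big\{\rho^{2(k-i)}|\lam|^{-2a'},\
\rho^{-2(j-k)}|\lam|^{-2a''}\big\}.$$
On $2^{\ZZ}$ the first entry increases geometrically and the second
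decreases geometrically. So the sum of the minima is at most a
constant times the common value of the two entries at the positive
real $\rho$ where they agree. That value equals their geometric mean
with weights $1-\tau$ and $\tau$, which is $|\lam|^{-2a}$ for every
$\rho$. This proves (\ref{goal}).
\end{proof}

\begin{lemma}\label{l2}
Let $L$ be any subspace of dimension $d$. If $a=0$ or $0<a<\al(L)$,
then $(d,a)$ is admissible.
\end{lemma}
\begin{proof}
Take $\rho_0\le1$. We always have $|J|\le C\|\chi\|_0$, and this
settles the case $a=0$. It also settles the range
$\rho\le|\lam|^{-1/2}$, since there
$\rho^{-2d}|\lam|^{-2a}\ge|\lam|^{d-2a}\ge1$ by (\ref{half}). Assume
from now on that $a>0$ and $\rho\ge|\lam|^{-1/2}$. By a partition of
unity near the compact set $S$, we may let $y$ range over a small
neighborhood of one point $y_0\in S$.

After a unitary change of coordinates, $z=(u,v)$ and $L=\{v=0\}$.
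Consider
$$F(u,y;\,p,b)=g(u,b,y)+p\cdot u$$
as a family of functions of $(u,y)$ with parameters
$(p,b)\in\CC^d\times\CC^{n-d}$. Its central member has minimal exponent
larger than $a$ at $(0,y_0)$. By Lemma \ref{l3}, there are
neighborhoods $U_1$ of $0$ and $U_2$ of $y_0$, and constants
$\delta>0$ and $N_0$, such that
\begin{align}\label{unif}
\Big|\int\ee\big(\lam F(u,y;p,b)\big)\,\varphi(u,y)\,du\,dy\Big|
\le C\|\varphi\|_{N_0}|\lam|^{-2a}
\end{align}
whenever $|p|,|b|<\delta$ and $\varphi\in C_c^\infty(U_1\times U_2)$.
Let $y$ range over $U_2$. Fix $\eta\in C_c^\infty(U_1)$ equal to $1$
near $0$. Choose $\rho_0$ so small that $\rho_0R<\delta$ and that
$\eta(u)=1$ for $|u|\le\rho_0R$.

Fourier inversion in $u$ gives
$$\chi(u,v,y)=\int_{\CC^d}\hat\chi(\xi,v,y)\,\ee(\xi\cdot u)\,d\xi ,$$
where, for every integer $M\ge 0$,
$$\|\hat\chi(\xi,v,\cdot)\|_{N_0}\le C\|\chi\|_{N_0+M}(1+|\xi|)^{-M}.$$
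In the definition of $J$, replace $u$ by $u/\rho$ and insert the
factor $\eta(u)$. We obtain
$$J=\rho^{-2d}\int_{|v|\le R}\int_{\CC^d}K(\xi,v)\,d\xi\,dv,$$
with
$$K(\xi,v)=\int\ee\Big(\lam F\big(u,y;\tfrac{\xi}{\lam\rho},\rho v\big)\Big)\,
\eta(u)\,\hat\chi(\xi,v,y)\,du\,dy .$$
Fix $M>2d+4a$ and put $N=N_0+M$. For $|\xi|<\delta|\lam|\rho$, the
estimate (\ref{unif}) gives
$|K|\le C\|\chi\|_N|\lam|^{-2a}(1+|\xi|)^{-M}$, which is integrable in
$\xi$. The remaining $\xi$ satisfy $|\xi|\ge\delta|\lam|^{1/2}$. For
these we use the trivial bound $|K|\le C\|\chi\|_N(1+|\xi|)^{-M}$.
They contribute at most
$C\|\chi\|_N|\lam|^{d-M/2}\le C\|\chi\|_N|\lam|^{-2a}$ to the integral
over $\xi$. This proves (\ref{adm}).
\end{proof}

\begin{lemma}\label{l3}
Let $Y\to T$ be a smooth morphism of smooth varieties, given by
$(w,t)\mapsto t$ in analytic coordinates centered at $P\in Y$. Let $F$
be a regular function on $Y$ with $F(P)=0$, and let
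$0<a<\ta_P(F|_{t=0})$. Then there are a neighborhood $U$ of $w=0$ and
constants $\delta>0$, $N$, $C$ such that
$$I(\lam,t)=\int\ee\big(\lam F(w,t)\big)\,\varphi(w)\,dw$$
satisfies $|I(\lam,t)|\le C\|\varphi\|_N|\lam|^{-2a}$ for all
$|t|<\delta$ and all $\varphi\in C_c^\infty(U)$.
\end{lemma}
\begin{proof}
Put $q=\dim T$. Choose $a_1$ with $a<a_1<\ta_P(F|_{t=0})$, and then an
integer $l$ so large that $(2la_1-q)/(l+q)\ge2a$. On the $2l$-fold
fiber product of $Y$ over $T$ consider
$$G(w_1,\ldots,w_{2l},t)=\sum_{\nu=1}^{2l}(-1)^\nu F(w_\nu,t).$$
By (a) and (c), its minimal exponent at the origin is at least
$2l\,\ta_P(F|_{t=0})$, hence larger than $2la_1$. Take $U$ and
$\delta$ small, and a test function $\eta(t)\ge0$ with small support,
equal to $1$ for $|t|\le2\delta$. Apply Lemma \ref{l4}(i) to $G$ and
to the test function
$\eta(t)\prod_{\nu=1}^l\varphi(w_{2\nu})\overline{\varphi(w_{2\nu-1})}$.
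With $N$ as in that lemma, and $\varphi$ normalized by
$\|\varphi\|_N=1$, we get
$$\int_{|t|\le2\delta}|I(\lam,t)|^{2l}\,dt\le C|\lam|^{-4la_1}.$$

Fix $t_0$ with $|t_0|<\delta$ and put $\kappa=|I(\lam,t_0)|$. We have
$\kappa\le C$, and the first derivatives of $I$ in $t$ and $\bar t$
are bounded by $C|\lam|$. Hence, for a small constant $c>0$, the ball
of radius $c\kappa/|\lam|$ about $t_0$ lies in $\{|t|\le2\delta\}$,
and $|I|\ge\kappa/2$ on it. It follows that
$$\kappa^{2l}\,(\kappa/|\lam|)^{2q}\le C|\lam|^{-4la_1}.$$
By the choice of $l$, this gives $\kappa\le C|\lam|^{-2a}$.
\end{proof}

\begin{lemma}\label{l4}
Let $h$ be a non-constant holomorphic function near a point $P$ with
$h(P)=0$. Let $a>0$, and put $I_\varphi(\lam)=\int\ee(\lam h)\varphi$.

{\rm(i)} If $a<\ta_P(h)$, there are a neighborhood $U$ of $P$ and
constants $N$, $C$ such that
$|I_\varphi(\lam)|\le C\|\varphi\|_N|\lam|^{-2a}$ for all
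$\varphi\in C_c^\infty(U)$.

{\rm(ii)} If $I_\varphi(\lam)=O(|\lam|^{-2a})$ for every test function
$\varphi$ on some neighborhood of $P$, then $\ta_P(h)\ge a$.
\end{lemma}
\begin{proof}
(i) Let $\DD$ be the ring of holomorphic differential operators on a
small neighborhood of $P$, and take $U$ relatively compact in that
neighborhood. Write the functional equation as
$(s+1)\tilde b(s)h^s=Q(s)h^{s+1}$. Setting $s=-1$ shows that $Q(-1)$
kills the constants. So $Q(s)=(s+1)Q_0(s)+\sum_{\nu\ge 1}
Q_\nu\partial_\nu$, and
$$\tilde b(s)h^s=Q_0(s)\,h\,h^s+\sum_{\nu\ge 1} Q_\nu\,(\partial_\nu h)\,h^s .$$
By \cite[Theorem 6.3]{Ka}, $h^s$ is also annihilated by an element of
$\DD[s]$ that is monic in $s$, say of degree $l$.

Put $E=\ee(\lam h)$ and $\theta=\lam\partial_\lam$. Every relation in
$\DD[s]$ satisfied by $h^s$ is satisfied by $E$, with $s$ replaced by
$\theta$. Indeed, $\DD[s]h^s$ embeds in the direct image
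$\OO[\partial_t]\delta(t-h)$ by the graph of $h$, with
$s=-\partial_tt$ \cite{Ma}. This direct image is $\OO[\lam]E$, with
$\partial_t=-\lam$ and $t=\partial_\lam$. Therefore
$$\cN:=\DD[\theta]E=\sum_{\nu<l}\DD\,\theta^\nu E .$$
We have $\lam hE=\theta E$, $\lam(\partial_\nu h)E=\partial_\nu E$ and
$\lam\theta=(\theta-1)\lam$. So the equation for $\tilde b$ gives
$\lam\tilde b(\theta)\cN\subset\cN$. By iteration,
$$\lam^MB(\theta)\cN\subset\cN,\qquad
B(s)=\tilde b(s)\,\tilde b(s+1)\cdots\tilde b(s+M-1).$$
Fix $M>2a+2l$. All roots of $B$ are real and at most $-\ta_P(h)$.

Complex conjugation followed by $\lam\mapsto-\lam$ fixes $E$. So the
same statements hold for $\bar\lam$, $\bar\theta$ and the
antiholomorphic operators, and these commute with the holomorphic
ones. Moreover $\theta^\mu\bar\theta^\nu E=O(|\lam|^{2l})$ on $U$ for
$\mu,\nu<l$. Integrating by parts, we find for any fixed $\mu,\nu$ and
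for $N$ large that
$$|B(\theta)\theta^\mu\bar\theta^\nu I_\varphi|
+|B(\bar\theta)\theta^\mu\bar\theta^\nu I_\varphi|
\le C\|\varphi\|_N|\lam|^{2l-M}.$$
If $B=1$ we are done. Otherwise let $W$ be the vector with entries
$\theta^\mu\bar\theta^\nu I_\varphi$ for $\mu,\nu<\deg B$, and let $H$
be the companion matrix of $B$. Along a ray in the $\lam$-plane,
$d/d\log|\lam|=\theta+\bar\theta$, so
$$\frac{dW}{d\log|\lam|}=(H\otimes1+1\otimes H)\,W
+O\big(\|\varphi\|_N|\lam|^{2l-M}\big).$$
The eigenvalues of $H\otimes1+1\otimes H$ are real and smaller than
$-2a$. Also $2l-M<-2a$, and $|W|\le C\|\varphi\|_0$ for $|\lam|=1$.
Variation of constants gives $|W|\le C\|\varphi\|_N|\lam|^{-2a}$,
uniformly in the ray.

(ii) Put $Z_\varphi(s)=\int|h|^{2s}\varphi$. For $t>0$ one has
$$\int e^{-t|h|^2}\varphi=\frac1{\pi t}\int_\CC e^{-|\lam|^2/t}I_\varphi(\lam)\,d\lam .$$
Multiply by $t^{-s-1}$ and integrate over $t>0$. For negative
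$\operatorname{Re}s$ close to $0$ everything converges absolutely, and
we get
$$\frac{Z_\varphi(s)}{\Gamma(s+1)}=\frac1{\pi\,\Gamma(-s)}
\int_\CC I_\varphi(\lam)\,|\lam|^{-2s-2}\,d\lam .$$
By hypothesis, the right-hand side is holomorphic for
$-a<\operatorname{Re}s<0$. If $\ta_P(h)$ is finite, then by
\cite[Theorem 1.1]{DLY} the left-hand side has a pole at $-\ta_P(h)$
for some $\varphi$ supported in any given small neighborhood of $P$.
Hence $\ta_P(h)\ge a$.
\end{proof}

\end{document}
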